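\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\AS{\mathbf{AS}}
\def\D{\mathbf{D}}
\def\M{\mathbf{M}}
\def\sgn{\operatorname{sgn}}
\newenvironment{proof}{{\bf Proof. }}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{The Gotsman-Linial Conjecture is False at Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gotsman and Linial conjectured that no degree-$d$ polynomial threshold function on $n$ variables cuts more hypercube edges than the symmetric one which alternates on the middle layers.
This is now known to hold up to a constant factor, and the known counterexamples win by a factor of only $1+O(1/n)$.
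We show that the constant factor cannot be replaced by $1+o(1)$: for large $d\le\sqrt n$ we gain a factor $1+\Omega(d^2/n)$, and for $d=\lfloor\sqrt n\rfloor$ we gain more than $1.015$.
For $(n^2\log n)^{1/3}\ll d\ll n$ we determine the least possible number of uncut edges to within a factor $2+o(1)$.
The conjectured value is too large by a factor $\Theta(n/d)$, which reaches $n^{1/3-o(1)}$.
\end{abstract}

\section{Introduction}

A function $f:\{-1,1\}^n\to\{-1,1\}$ is a \emph{polynomial threshold function of degree $d$}, or an $(n,d)$-PTF, if $f=\sgn p$ for a real polynomial $p$ of degree at most $d$ with no zero on the hypercube.
Gotsman and Linial \cite{GL94} asked how many edges of the hypercube such a function can cut.

\begin{definition}
An edge $\{x,x'\}$ is \emph{cut} by $f$ if $f(x)\ne f(x')$.
The \emph{Dichromatic Count} $\D[f]$ is the number of cut edges, and the \emph{Monochromatic Count} $\M[f]:=n2^{n-1}-\D[f]$ is the number of uncut edges.
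The \emph{Average Sensitivity} of $f$ is $\AS[f]:=2^{1-n}\D[f]$.
\end{definition}

They proposed an answer.
Let $f^*_{n,d}$ be the function of $x_1+\dots+x_n$ that changes sign across the $d$ most central gaps between consecutive layers, and nowhere else.

\begin{conjecture}[Gotsman-Linial]\label{GL}
Every $(n,d)$-PTF $f$ satisfies $\AS[f]\le\AS[f^*_{n,d}]$.
\end{conjecture}

The exact statement was disproved by Chapman \cite{Cha18} and, for $d=2$, by Kim, Maldonado and Wellens \cite{KMW17}.
Their examples exceed $\AS[f^*_{n,d}]$ by a factor of only $1+O(1/n)$.
In the other direction, OpenAI \cite{OAI26} recently proved that $\AS[f]\le 8d\sqrt n$, so Conjecture \ref{GL} is correct up to an absolute constant factor.
These results leave open whether it is correct at leading order.

\begin{conjecture}[Gotsman-Linial - Leading Order]\label{GLlead}
Every $(n,d)$-PTF $f$ satisfies $\AS[f]\le(1+o(1))\AS[f^*_{n,d}]$ as $n\to\infty$, uniformly in $d$.
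\end{conjecture}

They also leave the problem open for $d\gg\sqrt n$.
There $f^*_{n,d}$ cuts almost every edge and the bound $8d\sqrt n$ is trivial, so the quantity to determine is the number of edges that must be missed,
\[
\M_{n,d}:=\min\{\M[f]: f\text{ is an $(n,d)$-PTF}\}.
\]

\subsection{Results}

Our first theorem refutes Conjecture \ref{GLlead}.

\begin{theorem}\label{main1}
There are absolute constants $c>0$ and $d_0$ such that, whenever $d_0\le d\le\sqrt n$, some $(n,d)$-PTF $f$ satisfies
\[
\AS[f]\ge\left(1+c\,\frac{d^2}{n}\right)\AS[f^*_{n,d}].
\]
Moreover, for every fixed $a>0$ there is $\lambda(a)>1$ such that, for $d=\lfloor a\sqrt n\rfloor$ and all large $n$, some $(n,d)$-PTF $f$ satisfies $\AS[f]\ge\lambda(a)\AS[f^*_{n,d}]$.
One may take $\lambda(1)=1.015$.
\end{theorem}

Chapman \cite{Cha18} proposed the revised bound $\AS[f]\le d\,\AS[f^*_{n,1}]$.
For $d\le\sqrt n$ its right side is $(1+O(d^2/n))\AS[f^*_{n,d}]$.
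So the order of the gain in Theorem \ref{main1} cannot be improved unless that conjecture also fails.

For $d<n$, put
\[
k:=\left\lfloor\frac{n-d-1}{2}\right\rfloor,\qquad E_{n,d}:=n\binom{n-1}{k}.
\]
Thus $E_{n,d}$ is the number of edges in the innermost gap that $f^*_{n,d}$ fails to cut.
Conjecture \ref{GL} predicts that $\M_{n,d}$ is the sum over all the gaps it fails to cut.
Our second theorem shows that, over a wide range of degrees, the truth lies between one and roughly two copies of the largest term of that sum.

\begin{theorem}\label{main2}
For all $0\le d<n$ we have $\M_{n,d}\ge E_{n,d}$.
For all $\sqrt n\le d<n$ we have
\[
\M_{n,d}\le\left(2+O\left(\frac dn+\frac{n^2}{d^3}\log\frac{2d^2}{n}\right)\right)E_{n,d},
\qquad\text{whereas}\qquad
\M[f^*_{n,d}]=\Theta\left(\frac nd\right)E_{n,d}.
\]
\end{theorem}

In particular, $\M_{n,d}=\Theta(E_{n,d})$ for all $d\ge(n^2\log n)^{1/3}$.
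At the bottom of this range, Conjecture \ref{GL} is wrong by a factor of order $(n/\log n)^{1/3}$.
At the very top it becomes correct again (Corollary \ref{top}).
Figure \ref{summary} collects these statements.

\begin{figure}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Degree & Quantity & Value\\ \hline
$d_0\le d\le\sqrt n$ & $\max_f\AS[f]/\AS[f^*_{n,d}]$ & $1+\Omega(d^2/n)$\\
$d=\lfloor\sqrt n\rfloor$, $n$ large & $\max_f\AS[f]/\AS[f^*_{n,d}]$ & at least $1.015$\\
$\sqrt n\le d\le(n^2\log n)^{1/3}$ & $\M[f^*_{n,d}]/\M_{n,d}$ & $\Omega\big(d^2/(n\log(2d^2/n))\big)$ and $O(n/d)$\\
$(n^2\log n)^{1/3}\le d<n$ & $\M[f^*_{n,d}]/\M_{n,d}$ & $\Theta(n/d)$\\
$n-d=o(n)$, $d<n$ & $\M[f^*_{n,d}]/\M_{n,d}$ & $1+o(1)$
\end{tabular}
\end{center}
\caption{The factor by which the symmetric candidate can be beaten.
Conjecture \ref{GL} asserts that every entry equals $1$.}
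\label{summary}
\end{figure}

After some intuition, Section 2 records binomial estimates and earlier work.
Section 3 gives the construction and proves both theorems.
Section 4 states what remains open.

\subsection{Intuition}

The function $f^*_{n,d}$ cuts the edges inside a strip $|x_1+\dots+x_n|\lesssim d$.
Suppose that we leave $K$ variables out of the sum.
The shorter sum has smaller variance, so the strip catches more of the cube.
For $d\le\sqrt n$ this gain is worth about $Kd/\sqrt n$ in average sensitivity, but it is useless if the omitted variables lose their influence.

We restore their influence without spending any degree.
Place the $d$ roots of the polynomial \emph{on} $d$ consecutive layers instead of between them.
A small perturbation then decides the sign on each of these layers.
It has a good deal of freedom: a central layer can carry any PTF of degree $d$ in the omitted variables, the next layer any PTF of degree $d-1$, and so on.
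This is enough to compute the parity of the omitted variables throughout the strip, apart from a margin of typical width $\sqrt K$.
The margin costs about $K^{3/2}/\sqrt n$, so the gain wins until $K$ is a small multiple of $d^2$.

For $d\gg\sqrt n$, omitting $K$ variables shrinks the outside of the strip by a factor $\exp(-\Omega(Kd^2/n^2))$.
The tails that $f^*_{n,d}$ misses then all but disappear.
The main remaining loss is a single uncut gap for each setting of the omitted variables, and a dimension count shows that a loss of this size is unavoidable.

\section{Preliminaries}

\subsection{Background}

Let $S_m$ be a sum of $m$ independent uniform signs, and let $b_m(j):=\Pr[S_m=j]$.
For $j\equiv m\pmod 2$ and $|j|\le m$, the formula for binomial coefficients gives
\begin{align}
b_m(j+2)&=\left(1-\frac{2j+2}{m+j+2}\right)b_m(j),\label{ratio}\\
b_m(j)&=\left(1-\frac{j^2-m-2}{(m+1)(m+2)}\right)b_{m+2}(j).\label{grow}
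\end{align}
By Stirling's formula, $b_m(j)\le 1/\sqrt m$ always.
Also $b_m(j)\ge c_1/\sqrt m$ when $m\ge4$, $j\equiv m\pmod2$ and $|j|\le2\sqrt m$, where $c_1>0$ is absolute.

The \emph{height} of an edge is the average of $\sum_i x_i$ over its two endpoints.
A uniformly random edge has height distributed as $S_{n-1}$.
Write $\theta_m$ for the sum of the $d$ largest values of $b_m$, so that $\AS[f^*_{n,d}]=n\theta_{n-1}$.

\begin{lemma}\label{theta}
If $m\ge d\ge1$ and $m\equiv d\pmod 2$, then
\[
\theta_m=\Pr[|S_m|\le d]-b_m(d)=\Pr[|S_{m+1}|\le d-1]=\theta_{m+1},
\qquad
\theta_m-\theta_{m+2}=\frac{d}{m+2}\,b_{m+2}(d).
\]
\end{lemma}
\begin{proof}
The $d$ likeliest values are $-d+2,\dots,d$ for $S_m$ and $S_{m+2}$, and $-d+1,\dots,d-1$ for $S_{m+1}$.
Conditioning on the last summand gives $\theta_{m+1}=\theta_m$ and
\[
\theta_{m+2}=\theta_{m+1}-\tfrac12b_{m+1}(d-1)+\tfrac12b_{m+1}(d+1).
\]
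Finally, $b_{m+1}(d\mp1)=\left(1\pm\frac{d}{m+2}\right)b_{m+2}(d)$.
\end{proof}

For $d<n$, put $j_0:=n-1-2k\in\{d,d+1\}$ and $\rho:=b_{n-1}(j_0)$.
Then $E_{n,d}=n2^{n-1}\rho$.

\begin{lemma}\label{tail}
If $\sqrt n\le d<n$, then $T:=\Pr[S_{n-1}\ge j_0]=\Theta(\rho n/d)$, and $\M[f^*_{n,d}]=\Theta(n/d)E_{n,d}$.
\end{lemma}
\begin{proof}
By \eqref{ratio}, each term of the sum $T$ is at most $1-d/n$ times the one before, so $T\le\rho n/d$.
For the lower bound, $T\ge\rho$ suffices when $d\ge n/20$.
Otherwise, the first $\lfloor n/d\rfloor$ terms have $j\le3d+1$, and for such $j$ the ratio in \eqref{ratio} is at least $1-10d/n\ge1/2$.
Each of these terms is therefore at least $(1-10d/n)^{n/d}\rho\ge4^{-10}\rho$.
The fraction of edges missed by $f^*_{n,d}$ is $2T-\rho$ or $2T$, which gives the second claim.
\end{proof}

\subsection{Progress}

O'Neil \cite{ON71} settled the case $d=1$.
For general $d$, the first nontrivial upper bounds are in \cite{DRST14,HKM14}.
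Kane \cite{Kan14} obtained $\sqrt n$ times a polylogarithmic factor for each fixed $d$, and OpenAI \cite{OAI26} obtained $8d\sqrt n$.
A related bound for rational functions is presented by Grebennikov \cite{Gre26}.
None of these upper bounds is used below.

The closest earlier work is that of Chapman \cite{Cha18}, who also confirmed Conjecture \ref{GL} for $d\ge n-2$.
His counterexamples separate off two or three variables and perturb a polynomial that vanishes on whole layers, and we borrow that idea.
What is new is the use of a growing number of variables, with a different perturbation on every layer.
We combine the perturbations using rapidly increasing coefficients, as is usual for decision lists (see \cite{Bei94}).

Our lower bound on $\M_{n,d}$ starts from the orthogonality argument of Aspnes, Beigel, Furst and Rudich \cite{ABFR94}, which counts the \emph{vertices} where a PTF disagrees with parity.
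We pass to edges using standard monomials \cite{ARS02,MR15}, a comparison with a down-set in the spirit of shifting \cite{Hau95}, and the random chain argument behind O'Neil's theorem.

\section{Beating the Symmetric Candidate}

One family of functions gives all of our counterexamples.
Fix $d\ge3$ and write $n=N+K$, where
\[
K\ge1,\qquad N\ge d+1,\qquad N\equiv d+1\pmod2.
\]
Split the input as $(u,v)\in\{-1,1\}^N\times\{-1,1\}^K$, and put
\[
y:=\sum_iu_i,\qquad s:=\sum_iv_i,\qquad\chi(v):=\prod_iv_i.
\]
Note that $\chi(v)$ is determined by $s$ modulo $4$.

\begin{definition}
Let $\epsilon(y):=(-1)^{(d+1-y)/2}$.
Let $\tau(y):=1$ for $y\ge0$ and $\tau(y):=-1$ for $y<0$.
Define
\[
\gamma(y,v):=\begin{cases}\chi(v)&|y|+|s|\le d-2,\\ \tau(y)&\text{otherwise,}\end{cases}
\qquad
f_{N,K}(u,v):=\begin{cases}(-1)^d&y\le-d-1,\\ \epsilon(y)\gamma(y,v)&|y|\le d+1,\\ 1&y\ge d+1.\end{cases}
\]
\end{definition}

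The cases agree at $y=\pm(d+1)$.
Figure \ref{picture} shows an example.

\begin{figure}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|cccccccc}
$s\backslash y$&$-7$&$-5$&$-3$&$-1$&$1$&$3$&$5$&$7$\\ \hline
$5$&$+$&$-$&$+$&$-$&$-$&$+$&$-$&$+$\\
$3$&$+$&$-$&$+$&$\boxed-$&$\boxed+$&$+$&$-$&$+$\\
$1$&$+$&$-$&$\boxed-$&$\boxed+$&$\boxed-$&$\boxed+$&$-$&$+$\\
$-1$&$+$&$-$&$\boxed+$&$\boxed-$&$\boxed+$&$\boxed-$&$-$&$+$\\
$-3$&$+$&$-$&$+$&$\boxed+$&$\boxed-$&$+$&$-$&$+$\\
$-5$&$+$&$-$&$+$&$-$&$-$&$+$&$-$&$+$
\end{tabular}
\end{center}
\caption{The function $f_{N,K}$ for $d=6$ and $K=5$.
It is a checkerboard on the boxed diamond, and every row has exactly $d$ sign changes.}
\label{picture}
\end{figure}

\begin{lemma}\label{degree}
$f_{N,K}$ is an $(n,d)$-PTF.
\end{lemma}
\begin{proof}
Exactly $d$ values of $y$ satisfy $|y|\le d-1$.
List them as $y_0,\dots,y_{d-1}$ in order of nondecreasing absolute value.
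There are $|y_t|+1$ values of $y$ with $|y|\le|y_t|$, so $t\le|y_t|$.

Let $C_t$ be the set of values of $s$ for which $|s|\le d-2-|y_t|$ and $\chi(v)=-\tau(y_t)$.
It lies in one residue class modulo $4$, so $|C_t|\le(d-|y_t|)/2$.
Hence
\[
q_t(s):=\prod_{z\in C_t}\left((s-z)^2-1\right)
\]
has degree at most $d-t$.
Each $s-z$ is even, so $q_t(s)$ is negative for $s\in C_t$ and positive for every other value of $s$.
Therefore $\gamma(y_t,v)=\tau(y_t)\sgn q_t(s)$.

Put $w_t(y):=\prod_{r<t}(y-y_r)$ and $\eta_t:=\epsilon(y_t)\tau(y_t)\sgn w_t(y_t)$.
For $\Lambda>0$, the polynomial
\[
p:=\Lambda^dw_d(y)+\sum_{t=0}^{d-1}\Lambda^t\eta_tw_t(y)q_t(s)
\]
has degree at most $d$.
The hypercube is finite, so for large $\Lambda$ the sign of $p$ at every point is the sign of the nonzero term with the highest power of $\Lambda$.
If $y=y_t$, that is the term of index $t$, whose sign is $\epsilon(y_t)\gamma(y_t,v)$.
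If $|y|\ge d+1$, it is $\Lambda^dw_d(y)$, whose sign is $1$ for $y>0$ and $(-1)^d$ for $y<0$.
\end{proof}

Call an edge a \emph{$u$-edge} or a \emph{$v$-edge} according to the block in which its endpoints differ.
On a $u$-edge, let $j$ be the average of $y$ over the two endpoints.
On a $v$-edge, let $s'$ be the average of $s$.
For a random $u$-edge, $j$ and $s$ are independent copies of $S_{N-1}$ and $S_K$.
For a random $v$-edge, $y$ and $s'$ are independent copies of $S_N$ and $S_{K-1}$.

\begin{lemma}\label{edges}
The function $f_{N,K}$ has the following properties.
\begin{enumerate}
\item For each $v$ there is $j(v)\in\{-d,-d+2,\dots,d\}$ such that a $u$-edge at $v$ is cut exactly when $|j|\le d$ and $j\ne j(v)$.
\item If $|s|\le d-3$, then $|j(v)|+|s|\in\{d-2,d-1\}$. In particular, $|j(v)|\ge d-2-|s|$ for every $v$.
\item A $v$-edge is cut whenever $|y|+|s'|\le d-3$.
\end{enumerate}
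\end{lemma}
\begin{proof}
Fix $v$ and let $y$ run from $-d-1$ to $d+1$.
The sequence $\gamma(y,v)$ starts at $-1$, equals $\chi(v)$ on a symmetric and possibly empty central interval, and is $+1$ afterwards.
So it changes sign exactly once.
Since $\epsilon(y)$ alternates, this proves the first claim.

If $|s|\le d-3$, the central interval is nonempty, and its largest element $y^*$ is $d-2-|s|$ or $d-3-|s|$.
The sign change occurs at $j=\pm(y^*+1)$, which proves the second claim.

In the third claim, both endpoints lie in the diamond $|y|+|s|\le d-2$, where $f_{N,K}=\epsilon(y)\chi(v)$.
\end{proof}

Let $\alpha$ and $\alpha'$ be the fractions of $u$-edges and $v$-edges that are cut.
Then $\AS[f_{N,K}]=N\alpha+K\alpha'$, and Lemma \ref{edges} gives
\begin{equation}\label{alphas}
\alpha=\Pr[|S_{N-1}|\le d]-\E_v\,b_{N-1}(j(v)),
\qquad
\alpha'\ge\Pr[|y|+|s'|\le d-3].
\end{equation}

\subsection{Small Degree}

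\begin{theorem}\label{small}
There are $c>0$ and $d_0$ such that, for $d_0\le d\le\sqrt n$ and a suitable $K$,
\[
\AS[f_{N,K}]\ge(1+cd^2/n)\AS[f^*_{n,d}].
\]
\end{theorem}
\begin{proof}
Let $\kappa:=\min\{1/4,c_1^2/64\}$, and choose $K$ within $2$ of $\kappa d^2$ so that $N$ has the required parity.
If $d_0$ is large, then $K\ge1$, $N\ge d+1$ and $N-1\ge n/2$.
We compare $\alpha$, $\alpha'$ and $\theta_{n-1}$ with $\theta:=\theta_{N-1}$.

By Lemma \ref{theta} and \eqref{alphas},
\[
\theta-\alpha=\E_v\left[b_{N-1}(j(v))-b_{N-1}(d)\right].
\]
By \eqref{ratio}, each step from $j$ to $j+2$ with $0\le j\le d-2$ lowers $b_{N-1}$ by at most $2d/(N\sqrt{N-1})$.
By Lemma \ref{edges}, at most $(|s|+2)/2$ steps lead from $|j(v)|$ to $d$.
Since $\E|s|\le\sqrt K$,
\begin{equation}\label{loss1}
N(\theta-\alpha)\le\frac{2d(\sqrt K+2)}{\sqrt n}.
\end{equation}

Lemma \ref{theta} also gives $\theta=\Pr[|y|\le d-1]$.
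Given $s'$, at most $|s'|+3$ values of $y$ satisfy $d-3-|s'|<|y|\le d-1$, and each has probability at most $1/\sqrt N$.
Hence
\begin{equation}\label{loss2}
K(\theta-\alpha')\le\frac{2K(\sqrt K+3)}{\sqrt n}.
\end{equation}

Finally, telescoping Lemma \ref{theta} over $m=N+1,N+3,\dots,N-1+2\lfloor K/2\rfloor$ gives
\begin{equation}\label{gain}
n(\theta-\theta_{n-1})=n\sum_m\frac dm\,b_m(d)\ge\frac{c_1d\lfloor K/2\rfloor}{\sqrt n},
\end{equation}
because $d\le2\sqrt m$ and $m\le n$ in every term.

Subtracting \eqref{loss1} and \eqref{loss2} from \eqref{gain}, we obtain
\[
\sqrt n\left(\AS[f_{N,K}]-\AS[f^*_{n,d}]\right)
\ge\left(\frac{c_1\kappa}{2}-2\kappa^{3/2}\right)d^3-O(d^2)
\ge\frac{c_1\kappa}{8}\,d^3
\]
for $d\ge d_0$.
The theorem follows because $\AS[f^*_{n,d}]\le nd/\sqrt{n-1}$.
\end{proof}

\subsection{Degree of Order $\sqrt n$}

Let $Z,Z'$ be independent standard Gaussians with density $\varphi$, and put $G(a):=\Pr[|Z|\le a]$.

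\begin{theorem}\label{middle}
Let $a>0$ and $d=\lfloor a\sqrt n\rfloor$.
There is $\kappa\in(0,1)$ such that, if $K/n\to\kappa$, then
\[
\liminf_{n\to\infty}\frac{\AS[f_{N,K}]}{\AS[f^*_{n,d}]}>1.
\]
For $a=1$ and $\kappa=1/10$, this lower limit exceeds $1.015$.
\end{theorem}
\begin{proof}
By the central limit theorem and \eqref{alphas}, $\AS[f^*_{n,d}]/n\to G(a)$, while $\liminf\AS[f_{N,K}]/n$ is at least
\[
\Gamma(\kappa):=(1-\kappa)\,G\left(\frac{a}{\sqrt{1-\kappa}}\right)+\kappa\Pr\left[\sqrt{1-\kappa}\,|Z|+\sqrt\kappa\,|Z'|\le a\right].
\]
As $\kappa\to0$, the last probability tends to $G(a)$.
Hence $\Gamma(\kappa)=G(a)+\kappa a\varphi(a)+o(\kappa)$, which proves the first claim.

Now take $a=1$ and $\kappa=1/10$.
The event in $\Gamma$ says that both of $\sqrt{1-\kappa}\,Z\pm\sqrt\kappa\,Z'$ lie in $[-1,1]$.
These are standard Gaussians with correlation $0.8$.
We bound the probability by a rotation argument of the kind used in \cite{Kan11}.

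Put $X_t:=Z\cos t+Z'\sin t$ and $\vartheta:=\arccos0.8$, so that our pair is distributed as $(X_0,X_\vartheta)$.
If $|X_0|\le1<|X_\vartheta|$, then $Z^2+Z'^2>1$ and $|X_t|$ crosses $1$ upwards somewhere in $[0,\vartheta]$.
The first event has probability $e^{-1/2}$.
Given it, there are two upward crossings per period, each uniformly distributed.
So $\Pr[|X_0|\le1<|X_\vartheta|]\le e^{-1/2}\vartheta/\pi<0.1243$.

Using $0.6826<G(1)<0.6827$ and $G(1/\sqrt{0.9})>0.7081$, we get
\[
\Gamma(0.1)>0.9\cdot0.7081+0.1\,(0.6826-0.1243)>0.6931>1.015\,G(1).
\]
\end{proof}

Theorems \ref{small} and \ref{middle}, with Lemma \ref{degree}, prove Theorem \ref{main1}.

\subsection{Large Degree}

\begin{theorem}\label{large}
If $\sqrt n\le d<n$, then
\[
\M_{n,d}\le\left(2+O\left(\frac dn+\frac{n^2}{d^3}\log\frac{2d^2}{n}\right)\right)E_{n,d}.
\]
\end{theorem}
\begin{proof}
Let $L$ be a large absolute constant.
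If $d<L\sqrt n$ or $d>n/2$, then $f^*_{n,d}$ itself satisfies the bound, by Lemma \ref{tail}.
So assume that $L\sqrt n\le d\le n/2$.

Let $K$ be the least integer with
\[
K\ge1+8\,\frac{n^2}{d^2}\ln\frac{d^2}{n}
\]
for which $N$ has the required parity.
For large $L$ we have $K\le n/4$, so $N\ge d+1$.
By \eqref{ratio} and Lemma \ref{tail},
\begin{equation}\label{Q}
b_{n-1}(j_0-2)=(1+O(d/n))\rho,
\qquad
Q:=\Pr[|S_{n-1}|\ge d-2]=O(\rho n/d).
\end{equation}
By Lemma \ref{edges}, every uncut edge of $f_{N,K}$ is of one of the following three kinds.

\emph{The $u$-edges with $|j|>d$ or $|s|\ge d-2$.}
If $|r|\ge d-2$, then $r^2\ge d^2/2\ge2n$.
So \eqref{grow} gives $b_m(r)\le e^{-d^2/4n^2}b_{m+2}(r)$ whenever $m+2\le n$.
Starting from any $m\le n-1-K$, it takes at least $(K-1)/2$ such steps to reach $n-2$ or $n-1$.
By the symmetry of the last summand, $\Pr[|S_{n-2}|\ge d-2]\le2Q$.
Therefore
\[
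\Pr[|S_m|\ge d-2]\le2Q\,e^{-(K-1)d^2/8n^2}\le\frac{2Qn}{d^2}.
\]
Applying this with $m=N-1$ and $m=K$, these edges form a fraction $O(\rho n^2/d^3)$ of the $u$-edges.

\emph{The $u$-edges with $|s|\le d-3$ and $j=j(v)$.}
Here $|j(v)|+|s|\in\{d-2,d-1\}$, and this number has the parity of $n-1$, so it equals $j_0-2$.
The fraction of $u$-edges of this kind is therefore at most
\[
\sum_sb_K(s)\,b_{N-1}(j_0-2-|s|)
\le2\sum_{s\ge0}b_K(s)\,b_{N-1}(j_0-2-s)
\le2\,b_{n-1}(j_0-2),
\]
which is $(2+O(d/n))\rho$ by \eqref{Q}.

\emph{The $v$-edges with $|y|+|s'|\ge d-2$.}
We have $|y|+|s'|=\max\{|y+s'|,|y-s'|\}$, and each of $y\pm s'$ is distributed as $S_{n-1}$.
So these edges form a fraction at most $2Q$ of the $v$-edges.
Among all edges, their fraction is at most
\[
\frac{2QK}{n}=O\left(\rho\,\frac{n^2}{d^3}\log\frac{d^2}{n}\right).
\]

Adding the three fractions and multiplying by $n2^{n-1}$ completes the proof.
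\end{proof}

\subsection{A Bound for Every PTF}

\begin{theorem}\label{lower}
If $0\le d<n$, then every $(n,d)$-PTF $f$ satisfies $\M[f]\ge E_{n,d}$.
\end{theorem}
\begin{proof}
Write $f=\sgn p$, and let $\phi(x):=x_1\cdots x_n$.
Let $A$ be the set on which $f=\phi$, and let $B$ be its complement.
Parity changes along every edge, so the uncut edges of $f$ are exactly the edges between $A$ and $B$.
Let $V_r$ be the span of the monomials $x^S:=\prod_{i\in S}x_i$ with $|S|\le r$.

We need two facts.
First, no nonzero $q\in V_k$ vanishes on $A$ or on $B$.
Indeed, $pq^2$ has degree at most $d+2k<n$, so it is orthogonal to $\phi$.
This says that
\[
\sum_{x\in A}|p(x)|q(x)^2=\sum_{x\in B}|p(x)|q(x)^2,
\]
so if one side is zero then $q$ vanishes everywhere.

Second, every function on $A$ is the restriction of an element of $V_{n-k-1}$.
Otherwise some nonzero $g$ supported on $A$ is orthogonal to $V_{n-k-1}$.
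Then $\phi g$ lies in $V_k$ and vanishes on $B$, contradicting the first fact.

Order the subsets of $[n]$ by size, breaking ties lexicographically.
Let $\mathcal F$ consist of those $S$ for which $x^S|_A$ is not in the span of the earlier monomials restricted to $A$.
These monomials form a basis of $\R^A$, so $|\mathcal F|=|A|$.
By the two facts, $\mathcal F$ contains every set of size at most $k$, and no set of size at least $n-k$.

The family $\mathcal F$ is closed under taking subsets.
To see this, suppose that $S\notin\mathcal F$ and $i\notin S$.
Write $x^S|_A$ in terms of earlier monomials $x^{S'}$, and multiply by $x_i$.
Each $S'\triangle\{i\}$ precedes $S\cup\{i\}$, so $S\cup\{i\}\notin\mathcal F$.

Now view $\mathcal F$ as a subset of a hypercube, and compare its edge boundary with that of $A$.
Fix a direction $i$.
Let $e_i$ be the number of edges in direction $i$ with both endpoints in $A$, and let $a_i$ be the number of members of $\mathcal F$ containing $i$.
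The functions on $A$ that do not depend on $x_i$ form a space of dimension $|A|-e_i$.
It contains $|\mathcal F|-a_i$ of the basis monomials, so $e_i\le a_i$.
The number of edges leaving $A$ in direction $i$ is therefore
\[
|A|-2e_i\ge|\mathcal F|-2a_i.
\]
Since $\mathcal F$ is closed under subsets, the right side is the number of edges leaving $\mathcal F$ in direction $i$.

It remains to show that at least $E_{n,d}$ edges leave $\mathcal F$.
A uniformly random maximal chain from $\emptyset$ to $[n]$ uses one of them.
Each of them joins levels $r$ and $r+1$ for some $k\le r\le n-1-k$, so it lies on the chain with probability
\[
\frac{1}{n\binom{n-1}{r}}\le\frac1{E_{n,d}}.
\]
The union bound finishes the proof.
\end{proof}

Lemma \ref{tail} and Theorems \ref{large} and \ref{lower} prove Theorem \ref{main2}.
The lower bound also extends the cases $d=n-1$ and $d=n-2$ confirmed in \cite{Cha18}.

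\begin{corollary}\label{top}
If $n/2\le d<n$, then $\M[f^*_{n,d}]\le(1+O(k/n))\M_{n,d}$.
\end{corollary}
\begin{proof}
Here $k\le n/4$, so $\sum_{r\le k}n\binom{n-1}{r}=(1+O(k/n))E_{n,d}$.
If $n-d$ is odd, then $\M[f^*_{n,d}]$ is twice this sum minus $E_{n,d}$, and Theorem \ref{lower} applies directly.

If $n-d$ is even, then $\M[f^*_{n,d}]$ is twice this sum.
As in \cite{Cha18}, restrict an arbitrary $(n,d)$-PTF $f$ to each of the $2n$ facets.
By Theorem \ref{lower}, each restriction misses at least $(n-1)\binom{n-2}{k}$ edges.
Every edge lies in $n-1$ facets, so
\[
\M[f]\ge2n\binom{n-2}{k}=2\left(1-\frac{k}{n-1}\right)E_{n,d}.
\]
\end{proof}

\section{Conclusion}

The symmetric candidate of Gotsman and Linial is not asymptotically extremal.
It loses a constant factor in average sensitivity at degree $\Theta(\sqrt n)$, and at larger degrees it can miss polynomially many times more edges than necessary.

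We have not settled Chapman's revised bound $\AS[f]\le d\,\AS[f^*_{n,1}]$, and the factor $2$ in Theorem \ref{main2} remains.
Our two bounds on $\M_{n,d}$ also have different orders when $\sqrt n\le d\ll(n^2\log n)^{1/3}$.
For such $d$ we expect the construction to be nearly optimal.

\begin{conjecture}[Gotsman-Linial - Large Degree]\label{new}
If $\sqrt n\le d<n$, then $\M_{n,d}=\Omega(1+n^2/d^3)\,E_{n,d}$.
\end{conjecture}

Theorem \ref{lower} proves this for $d\ge n^{2/3}$.
In general it would make Theorem \ref{large} tight up to its logarithmic factor.
It would also imply that, for every fixed $a$, a PTF of degree $a\sqrt n$ misses a constant fraction of the edges, which the bound of \cite{OAI26} gives for $a<1/8$.

\end{document}
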